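\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{A short proof of the equivariant min-max theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We deduce Ketover's equivariant min-max theorem, including the description of the limit by equivariant neck-pinches, from the ordinary Simon--Smith regularity theory. The rotation axes are handled by a removable singularity theorem. The genus bound with multiplicity comes from the fact that the graph $K_{3,4g+3}$ does not embed in a surface of genus $g$.
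\end{abstract}
\maketitle

\section{Introduction}

The min-max method of Simon--Smith \cite{Sm,CD} turns a sweepout of a closed $3$-manifold into an embedded minimal surface, whose genus is bounded by that of the sweepout \cite{DP,K2}. Pitts--Rubinstein \cite{PR} announced that the method can be made to respect a finite group of isometries, and Ketover \cite{K1} proved this. Later work, such as \cite{FKS,Ko}, takes the regularity along the rotation axes from Ketover or from the account in Franz's thesis \cite{F}. For actions of compact Lie groups see \cite{Ko,WWZ}.

The proof in \cite{K1} has two heavy parts. One is an equivariant version of the Meeks--Simon--Yau theory \cite{MSY} near an axis of order two. The other is the Improved Lifting Lemma, which is the main technical result of \cite{K2}. In this paper we prove the whole theorem without either.

Let $M$ be a closed connected orientable Riemannian $3$-manifold and $G$ a finite group of orientation-preserving isometries, so that $M/G$ is an orientable orbifold without boundary. In normal coordinates at $x$, the isotropy group $G_x$ acts as a subgroup of $SO(3)$. The \emph{singular locus} $\cS=\{x: G_x\neq\{e\}\}$ is the union of the set $\cS_1$ where $G_x$ is cyclic and the finite set $\cS_0$ where it is not. The components of $\cS_1$ are geodesics, called \emph{arcs of constant isotropy}. We write $|\Sigma|$ for the area of $\Sigma$.

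\begin{definition}
A \emph{$G$-sweepout of genus $g$} is a Hausdorff continuous family $\{\Sigma_t\}_{t\in[0,1]}$ of closed $G$-invariant sets sweeping out $M$, such that $\Sigma_0$ and $\Sigma_1$ are graphs, and the other slices are smoothly varying embedded surfaces of genus $g$ which miss $\cS_0$ and are transverse to $\cS_1$.
\end{definition}

Its \emph{saturation} $\Pi$ consists of the families $\{\psi_t(\Sigma_t)\}$, where $\psi_t$ depends smoothly on $t$ and is equivariantly isotopic to the identity. The \emph{width} is
\[
W=\inf_{\{\Lambda_t\}\in\Pi}\ \max_t|\Lambda_t|.
\]
As in \cite{CD,K1}, it is understood that $|\Sigma_t|$ is continuous on $[0,1]$. That the family sweeps out $M$ is used only through its consequence $W>0$. The slices are orientable, since for small $t$ they lie in a regular neighborhood of a graph. A sequence of families in $\Pi$ is \emph{minimizing} if their maximal areas tend to $W$. A choice of slices from these families with areas tending to $W$ is a \emph{min-max sequence}.

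Let $E$ be an embedded disk which meets an invariant surface $\Sigma$ exactly in $\partial E$, and whose distinct translates are disjoint. Suppose that $E$ either misses $\cS$, or meets it transversally at one point of $\cS_1$. Compressing $\Sigma$ along all translates of $E$ is a \emph{$G$-equivariant neck-pinch}. The two cases are the ordinary and the $\Z_m$-neck-pinches of \cite[Remark 1.6]{K1}.

\begin{theorem}[Ketover {\cite[Theorem 1.3]{K1}}]\label{main}
For every $G$-sweepout of genus $g$ the following hold.
\begin{enumerate}[label=\alph*.]
\item Some min-max sequence $\Sigma_j$ converges as varifolds to $\sum n_i\Gamma_i$, where the $\Gamma_i$ are finitely many disjoint closed connected embedded minimal surfaces and the $n_i$ are positive integers. The surface $\Gamma=\bigcup\Gamma_i$ is nonempty and $G$-invariant.
\item $\sum n_i|\Gamma_i|=W$.
\item For large $j$, finitely many $G$-equivariant neck-pinches and the removal of some components turn $\Sigma_j$ into a surface with the following components: $n_i$ isotopic to $\Gamma_i$ for each orientable $\Gamma_i$, and $n_i/2$ isotopic to the double cover bounding a tubular neighborhood of $\Gamma_i$ for each non-orientable $\Gamma_i$.
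\item Let $\mathcal O$ and $\mathcal N$ index the orientable and the non-orientable $\Gamma_i$, the genus of the latter being the number of cross-caps. Then
\[
\sum_{i\in\mathcal O}n_i\,g(\Gamma_i)+\sum_{i\in\mathcal N}\frac{n_i}{2}\,\big(g(\Gamma_i)-1\big)\leq g.
\]
\item If $x\in\cS_1\cap\Gamma_i$ and $G_x\neq\Z_2$, then $\Gamma_i$ is orthogonal to $\cS$ at $x$.
\item If $x\in\cS_1\cap\Gamma_i$ and $G_x=\Z_2$, then either $\Gamma_i$ is orthogonal to $\cS$ at $x$, or $\Gamma_i$ contains the arc of constant isotropy through $x$ and $n_i$ is even.
\item If $x\in\cS_0\cap\Gamma_i$, then $G_x$ is a dihedral group $\mathbb D_m$ of order $2m$, the multiplicity $n_i$ is even, and $\Gamma_i$ contains $2m$ of the arcs of isotropy $\Z_2$ issuing from $x$. There are three possibilities for this set of arcs if $m=2$, and one otherwise.
\end{enumerate}
\end{theorem}

Section \ref{issues} describes the argument and states the results that we quote. Section \ref{surfaces} collects elementary facts about symmetry. We prove a and b in Section \ref{regularity}, and the remaining items in Section \ref{completion}.

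\section{Main issues}\label{issues}

A varifold is \emph{regular} in an open set if it is there a smooth properly embedded minimal surface with locally constant integer multiplicity.

\begin{definition}
Let $\Sigma$ be a closed invariant surface and $U$ an open set. An equivariant isotopy $\psi_t$ is \emph{$\epsilon$-admissible in $U$} if it fixes $M\setminus GU$ and $|\psi_t\Sigma|\leq|\Sigma|+\epsilon/8$ for all $t\in[0,1]$. We say that $\Sigma$ is \emph{$\epsilon$-almost minimizing} ($\epsilon$-a.m.) in $U$ if no such isotopy has $|\psi_1\Sigma|\leq|\Sigma|-\epsilon$. A sequence $\Sigma_j$ is \emph{a.m.} in $U$ if there are $\epsilon_j\to0$ such that $\Sigma_j$ is $\epsilon_j$-a.m.\ in $U$ for large $j$.

A \emph{minimizing sequence for $(\Sigma,U,\epsilon)$} is a varifold convergent sequence of surfaces $\psi_1\Sigma$, with $\psi$ $\epsilon$-admissible in $U$, whose areas are at most $|\Sigma|$ and tend to the infimum over all such $\psi$.
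\end{definition}

We quote two results from min-max theory. Both are also used in \cite{K1}. Neither involves a group, and we apply them only in balls disjoint from $\cS$. Throughout, $r_0>0$ is a small constant depending only on $M$ and $G$.

\begin{theorem}[Simon--Smith; {\cite[Theorem 7.1]{CD}}]\label{A}
Let $G$ be trivial. If $\Sigma_j$ is a.m.\ in $U$ and converges to a varifold $V$ which is stationary in $U$, then $V$ is regular in $U$.
\end{theorem}

This is the local form of the theorem. Its proof in \cite[Sections 6 and 7]{CD} takes place in an arbitrarily small neighborhood of the point considered.

\begin{theorem}[De Lellis--Pellandini {\cite[Proposition 3.2, Section 8]{DP}}]\label{B}
Let $G$ be trivial, let $B$ be a ball of radius at most $r_0$ with $\partial B$ transverse to $\Sigma$, and let $\Sigma^k$ be a minimizing sequence for $(\Sigma,B,\epsilon)$. Then $\Sigma^k\cap B$ converges with multiplicity one to a smooth compact embedded minimal surface $\Delta$ with $\partial\Delta=\Sigma\cap\partial B$.
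\end{theorem}

\begin{remark}\label{modtwo}
Let $F$ be a union of components of $\Sigma\cap B$. Its images in $\Sigma^k$ subconverge, as flat chains mod $2$, to a chain supported in $\Delta$ with boundary $\partial F$. By the constancy theorem, $\partial F$ therefore bounds a union of components of $\Delta$. Since a small ball contains no closed minimal surface, the case $F=\Sigma\cap B$ shows that $\Sigma^k\cap B\to\Delta$ also as flat chains mod $2$.
\end{remark}

We also use the monotonicity formula, the constancy theorem and Allard's theorem \cite{Si}, and Schoen's estimate \cite{Sc}: a two-sided stable minimal surface properly embedded in a small ball $B$ satisfies $|A|\leq C/\dist(\cdot,\partial B)$. Regular varifolds with locally bounded mass and curvature subconverge smoothly, with multiplicity, to a regular varifold.

By Theorem \ref{A}, an equivariant min-max limit is regular off $\cS$. What has to be excluded is that several sheets meet along an axis, and that the min-max sequence folds over, so that its sheets cannot be followed around $\Gamma$. There are three ingredients.

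\begin{enumerate}
\item \emph{An axis is a removable singularity as soon as one of its points lies outside the support} (Proposition \ref{axis}). We examine the tangent cones at the end of an interval of regular points. For axes of order at least three this idea is Ketover's \cite[Section 4.3]{K1}. For order two it leaves the case of a tangent plane containing the axis, for which \cite{K1} turns to $\gamma$-reduction, reduction to disks and the Meeks--Yau theorem. We exclude that case by Harnack's inequality in a slit plane.
\item \emph{Every local component of an a.m.\ sequence is asymptotically stationary} (Lemma \ref{components}). So a component that carries area cannot stop at a fold. The proof compares boundary lengths, in the spirit of Simon's lifting lemma \cite[Section 4]{DP}.
\item \emph{Sheets joined to each other over many parallel paths give a large complete bipartite graph in $\Sigma_j$} (Proposition \ref{lifting}). This contradicts the bound on the genus. The non-planarity of $K_{3,3}$ was used in a similar way by Colding--Minicozzi \cite{CM}.
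\end{enumerate}

The other steps are known, and we include short proofs. Propositions \ref{tight} and \ref{am} go back to Almgren and Pitts; compare \cite{CD}. Lemmas \ref{tangent}, \ref{average} and \ref{stable}, and the parity argument for item f, follow \cite{K1}. The final surgery follows Frohman--Hass \cite{FH} and \cite{K1,K2}.

\section{$G$-equivariant surfaces}\label{surfaces}

\begin{lemma}\label{tangent}
Let $\Gamma$ be a smooth embedded invariant surface and $x\in\Gamma$. Each nontrivial element of $G_x$ is either a rotation about the normal to $\Gamma$, or a half-turn whose axis lies in $\Gamma$ near $x$. In particular, if $\Gamma$ is transverse to $\cS_1$ at $x$, it is orthogonal to $\cS_1$ there.
\end{lemma}

\begin{proof}
The element preserves $T_x\Gamma$. If it reverses the normal, it is a half-turn about a vector $v\in T_x\Gamma$. As an isometry of $\Gamma$ it then fixes the geodesic of $\Gamma$ tangent to $v$, which must be its axis.
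\end{proof}

A \emph{$G$-ball} is a ball $B=B(x,r)$ with $x\notin\cS_0$ and $r\leq r_0$ such that $\sigma\overline B\cap\overline B=\emptyset$ for all $\sigma\in G\setminus G_x$. Thus $\overline B\cap\cS$ is either empty or a diameter, the \emph{axis} of $B$. Any $G_x$-equivariant isotopy or vector field supported in $B$ extends equivariantly to $GB$. Since the action is locally linear, there is $c>0$ with the following property:
\begin{equation}\label{balls}
\begin{gathered}
\text{if $0<d\leq\min\{r_0,\dist(y,\cS_0)\}$, then there is a $G$-ball $B$}\\
\text{with $B(y,cd)\subset B\subset\overline B\subset B(y,d)$.}
\end{gathered}
\end{equation}
One centers $B$ at the point of $\cS$ nearest to $y$ when $\dist(y,\cS)/d$ is small, and at $y$ otherwise.

\subsection{Existence of a stationary varifold}

\begin{lemma}\label{average}
If $V$ is invariant and $\delta V(X)=0$ for all equivariant $X$ with compact support in $GU$, then $V$ is stationary in $U$.
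\end{lemma}

\begin{proof}
For any $X$ we have $\delta V(X)=\delta V\big(|G|^{-1}\sum_{\sigma\in G}\sigma_*X\big)$.
\end{proof}

\begin{proposition}\label{tight}
There is a minimizing sequence in $\Pi$ for which every limit of a min-max sequence is stationary.
\end{proposition}

\begin{proof}
Choose equivariant fields $X_i$ with $\|X_i\|_{C^2}\leq1$ whose span is $C^1$-dense among equivariant fields. Given a minimizing sequence $\{\Lambda^j_t\}$, put
\[
a_i=\delta\Lambda^j_t(X_i),\qquad q=\sum_{i=1}^j2^{-i}a_i^2,\qquad Y=-\sum_{i=1}^j2^{-i}a_iX_i .
\]
Then $\delta\Lambda^j_t(Y)=-q$ and $\|Y\|_{C^2}^2\leq q$. By Taylor's formula there is $s_0>0$, independent of $j$ and $t$, such that flowing along $Y$ for a time $s\leq s_0$ lowers $|\Lambda^j_t|$ by at least $sq/2$. Do this for a smooth choice of times $s(t)\in[0,s_0]$, equal to $0$ near $t=0,1$ and to $s_0$ where $|\Lambda^j_t|\geq W/2$. The new families are minimizing, and along any min-max sequence taken from them $q\to0$. So the old and the new slices have the same limits $V$, and $\delta V(X_i)=0$ for all $i$. Now apply Lemma \ref{average}.
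\end{proof}

\section{Regularity at the singular locus}\label{regularity}

\subsection{$G$-stability}
An invariant varifold is \emph{$G$-stable} in $U$ if it is stationary in $U$ and has nonnegative second variation along the flow of every equivariant field with compact support in $GU$.

\begin{lemma}\label{limit}
If $\Sigma_j$ is a.m.\ in $U$ and converges to $V$, then $V$ is $G$-stable in $U$ and regular in $U\setminus\cS$.
\end{lemma}

\begin{proof}
Let $\phi_t$ be the flow of such a field. The functions $a_j(t)=|\phi_t\Sigma_j|$ converge locally in $C^2$ to the mass $a(t)$ of $(\phi_t)_\#V$. Suppose that $a'(0)\neq0$ or $a''(0)<0$. Then for large $j$, as $t$ moves from $0$ in a suitable direction, $a_j$ decreases monotonically by an amount independent of $j$. This contradicts the a.m.\ property. With Lemma \ref{average} we obtain $G$-stability.

In a $G$-ball contained in $U\setminus\cS$, every isotopy extends equivariantly, and the extension multiplies changes of area by $|G|$. So there $\Sigma_j$ is $(\epsilon_j/|G|)$-a.m.\ for the trivial group, and Theorem \ref{A} applies.
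\end{proof}

\begin{lemma}\label{stable}
If $V$ is regular, $G$-stable and transverse to $\cS$ in a $G$-ball $B$, then $\spt V\cap B$ is two-sided and stable.
\end{lemma}

\begin{proof}
A component $C$ separates $B$ into two sides. If its stabilizer $H$ is nontrivial, then $H$ fixes a point of the axis not on $C$. So in all cases $H$ preserves the sides, and hence the unit normal $\nu$. For $H$-invariant $f\in C_c^\infty(C)$, the field $f\nu$ thus extends to an equivariant field vanishing on $\spt V\setminus GC$. Hence the index form of $C$ satisfies $I(f)\geq0$. By approximation this holds for invariant Lipschitz functions of compact support. For arbitrary $f\in C_c^\infty(C)$ put $F=(\sum_{\sigma\in H}(f\circ\sigma)^2)^{1/2}$. Then $|\nabla F|^2\leq\sum|\nabla(f\circ\sigma)|^2$, so $0\leq I(F)\leq|H|\,I(f)$.
\end{proof}

\subsection{Existence of an almost minimizing min-max sequence}

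\begin{proposition}\label{am}
There are a min-max sequence $\Sigma_j$ with stationary limit, a finite invariant set $P\supset\cS_0$, and $\rho>0$, such that $\Sigma_j$ is a.m.\ in every ball of radius at most $\rho$ whose closure misses $P$.
\end{proposition}

\begin{proof}
Call the two sets $GB(x,r)$ and $M\setminus G\overline B(x,3r)$ a \emph{pair}. From any two pairs we can select disjoint members, one from each. Indeed, if $r\leq r'$ then $GB(x,r)$ either misses $GB(x',r')$ or lies in $GB(x',3r')$.

Let $\epsilon<W$, and let $\{\Lambda_t\}\in\Pi$ have maximal area less than $W+\epsilon/4$. We claim that some slice of area at least $W-\epsilon$ is $\epsilon$-a.m.\ in one member of every pair. If not, cover the compact set $K=\{t:|\Lambda_t|\geq W-\epsilon\}$ by finitely many short closed intervals in $(0,1)$ with disjoint interiors. By continuity we can attach to each interval two equivariant isotopies, supported in the two members of a pair, with the following property. For $t$ near the interval, each raises $|\Lambda_t|$ by less than $\epsilon/4$ on the way, and lowers it by more than $3\epsilon/4$ in the end.

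We switch these isotopies on and off as $t$ increases. At a common endpoint of two intervals, select one isotopy from each, with disjoint supports. Switch on the new one, and then switch off the old one. If the two ends of an interval call for different isotopies, exchange them in the same way at its midpoint. At the remaining endpoints, switch on or off just outside the interval. At most two isotopies are active at a time, their supports are disjoint, and for $t\in K$ one of them is fully on. So the new family has maximal area at most $W-\epsilon/4$. This is impossible, and the claim follows.

Apply the claim to the families of Proposition \ref{tight}, with suitable $\epsilon_j\to0$, and pass to a convergent subsequence $\Sigma_j$. If for some $\rho$ infinitely many $\Sigma_j$ are $\epsilon_j$-a.m.\ in all balls of radius $\rho$, keep these and take $P=\cS_0$. Otherwise, along a subsequence, $\Sigma_j$ fails to be $\epsilon_j$-a.m.\ in a ball $B(x_j,r_j)$ with $r_j\to0$ and $x_j\to p$. It is then $\epsilon_j$-a.m.\ in $M\setminus G\overline B(x_j,3r_j)$, and we take $P=\cS_0\cup Gp$.
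\end{proof}

\subsection{Removable singularities}
By the monotonicity formula, a stationary varifold has mass $O(r^2)$ in balls of radius $r$. In particular it gives no mass to curves.

\begin{lemma}\label{cones}
In normal coordinates at a point of $\spt V$, let $L$ be either $\{0\}$ or a closed ray from $0$. Suppose that near $0$ the varifold $V$ is stationary, is regular off $L$, and satisfies $|A|\leq C/\dist(\cdot,L)$. Then each tangent cone at $0$ is a plane with multiplicity. If $L=\{0\}$, then $V$ is regular at $0$.
\end{lemma}

\begin{proof}
The density at $0$ is at least $1$ by upper semicontinuity, and the rescalings of $V$ subconverge smoothly off $L$. So the link of a tangent cone is a nonempty union of disjoint geodesics, properly embedded in $\mathbb S^2\setminus L$. Each is a great circle with at most one point removed. Two great circles meet twice, so there is only one.

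Let $L=\{0\}$. At every small scale, $\spt V$ consists of nearly flat graphs over a planar annulus; these are single-valued because the sheets are ordered by height. Hence near $0$ the set $\spt V\setminus\{0\}$ is a finite disjoint union of annuli, each of density $1$ at $0$. Each is stationary across $0$, by a cutoff and the bound $O(r^2)$ on its area. By Allard's theorem each extends smoothly over $0$, and by the maximum principle there is only one.
\end{proof}

\begin{proposition}\label{axis}
Let $B$ be a $G$-ball with an axis, and let $V$ be $G$-stable in $B$ and regular in $B\setminus\cS$. If $B\cap\cS\not\subset\spt V$, then $V$ is regular and transverse to $\cS$ in $B$.
\end{proposition}

\begin{proof}
Let $Z\subset\spt V$ be the set of points of $B\cap\cS$ having no neighborhood in which the conclusion holds. It is a closed proper subset of the interval $B\cap\cS$. If it is nonempty, it contains an endpoint $p$ of a complementary interval. Take normal coordinates at $p$ in which $\cS$ is the $x_3$-axis and, near $p$, the set $Z$ lies in the ray $L=\{te_3:t\leq0\}$. By \eqref{balls}, Lemma \ref{stable} and Schoen's estimate, $|A|\leq C/\dist(\cdot,L)$ near $p$.

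By Lemma \ref{cones}, the tangent cones at $p$ are planes. They are $G_p$-invariant, so each is either horizontal, or contains the axis, in which case $G_p=\Z_2$. The set of tangent cones is connected, so the same alternative holds for all of them.

Suppose that they are horizontal. By monotonicity the supports of the rescalings converge, so $\spt V\subset\{|x_3|\leq|x|/2\}$ near $p$. Hence $|A|\leq C/|x|$, and Lemma \ref{cones} applies with $\{0\}$ in place of $L$. Thus $p\notin Z$, a contradiction.

Suppose that they contain the axis. At a point of $\spt V$ on the positive axis the tangent plane is horizontal, by Lemma \ref{tangent}. Since the rescalings converge smoothly off $L$, there is no such point near $p$. So the Euclidean distance $d(t)$ from $te_3$ to $\spt V$ is positive for small $t>0$, and $d(t)/t\to0$. Let $t_i$ maximize $d(t)/t$ on $(0,1/i]$. Then
\begin{equation}\label{decay}
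d(st_i)\leq s\,d(t_i)\qquad\text{for }0<s\leq1.
\end{equation}
Dilate by $1/t_i$ and pass to a subsequence converging to a plane. Identify this plane with $\mathbb C$ so that $e_3=1$. Over domains exhausting $\mathbb C\setminus(-\infty,0]$, the dilated surfaces consist of ordered graphs tending smoothly to $0$. At a point $s>0$ their heights are nonzero, and the half-turn shows that the set of heights is symmetric about $0$. Let $w_i>0$ be the difference of the two middle graphs. Since their slopes tend to $0$,
\[
w_i(s)=(2+o(1))\,d(st_i)/t_i\qquad\text{for each }s>0.
\]
As a difference of solutions of the minimal surface equation, in metrics tending to the Euclidean one, $w_i$ solves a linear elliptic equation whose coefficients tend to those of the Laplacian. By Harnack's inequality, $w_i/w_i(1)$ subconverges to a positive harmonic function $w$ on $\mathbb C\setminus(-\infty,0]$. We have $w(1)=1$, and $w(s)\leq s$ for $0<s<1$ by \eqref{decay}. But $w(\zeta^2)$ is positive and harmonic on $\{\operatorname{Re}\zeta>0\}$, so Harnack's inequality in the half-plane gives $w(s)\geq\sqrt s$ for $0<s<1$. This is a contradiction.
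\end{proof}

\subsection{Regularity of the replacements}
Let $\Sigma_j\to V$ be any sequence which is a.m.\ in $U$, with constants $\epsilon_j$. Let $B$ be a $G$-ball with $\overline B\subset U$ such that no $\Sigma_j$ meets $\cS\cap\partial B$. For each large $j$, let $(\Sigma_j^k)_k$ be a minimizing sequence for $(\Sigma_j,B,\epsilon_j)$. We call its limit $V_j$ a \emph{replacement} of $\Sigma_j$ in $B$. Concatenating isotopies shows that
\begin{equation}\label{inherit}
\text{each $\Sigma_j^k$ is $\epsilon_j$-a.m.\ in $U$,\quad and $(\Sigma_j^k)_k$ is a.m.\ in $B$ for fixed $j$.}
\end{equation}

\begin{proposition}\label{replace}
In this situation:
\begin{enumerate}
\item $V_j$ is regular, stable and transverse to $\cS$ in $B$.
\item $\Sigma_j^{k(j)}\to V$ for every choice of $k(j)$, and $V_j\to V$.
\item $V$ is regular in $B$ with $|A|\leq C/\dist(\cdot,\partial B)$, and $V_j\to V$ smoothly on compact subsets of $B$.
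\end{enumerate}
\end{proposition}

\begin{proof}
(1) By \eqref{inherit} and Lemma \ref{limit}, $V_j$ is $G$-stable in $B$ and regular in $B\setminus\cS$. By Proposition \ref{axis} and Lemma \ref{stable}, it suffices to show that if $B$ has an axis, then its endpoint $q$ is not in $\spt V_j$. This is the usual convex hull argument (compare \cite[Section 5]{DP}).

Let $q'$ be the other endpoint, and $f=\dist(\cdot,q')-\dist(q,q')+\eta$. Let $O$ be a small $G$-ball about $q$ whose closure misses $\Sigma_j$, and in which $\nabla f$ points out of $B$ along $\partial B$. Then $\Sigma_j^k\cap\overline O\subset B$. For small $\eta>0$ we have $\{f\geq0\}\cap\overline B\subset O$. Let $\varphi$ be smooth and nondecreasing, vanishing exactly on $(-\infty,0]$. Cut off $X=-\varphi(f)\nabla f$ near $\partial O$ and extend it equivariantly. The forward flow of $X$ keeps $\Sigma_j^k\cap\overline O$ in a compact subset of $B$. So it agrees on $\Sigma^k_j$ with an equivariant isotopy supported in $GB$, which is admissible for a time independent of $k$. As the sequence is minimizing, $\delta V_j(X)\geq0$. But at points of $\overline B\cap O$, for every $2$-plane $T$,
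\[
\operatorname{div}_TX\leq-\varphi(f)\operatorname{tr}_T\nabla^2f\qquad\text{and}\qquad\operatorname{tr}_T\nabla^2f>0 .
\]
So $V_j$ has no mass in the neighborhood $O\cap\{f>0\}$ of $q$.

(2) We may take $U$ to be a slightly larger concentric $G$-ball. Let $V'$ be a subsequential limit of $\Sigma_j^{k(j)}$. By \eqref{inherit} and Lemma \ref{limit}, both $V$ and $V'$ are stationary in $U$ and regular in $U\setminus\cS$. They agree outside $G\overline B$. Take normal coordinates with $\cS\cap U$ contained in the $x_3$-axis. As $r_0$ is small, $x_1^2+x_2^2$ is strictly subharmonic on every minimal surface in $U$. If a component of $V$ or $V'$ in $U\setminus\cS$ were contained in $\overline B$, this function would attain a maximum on it. So each component leaves $\overline B$, and unique continuation gives $V=V'$ in $U\setminus\cS$. Neither varifold has mass on $U\cap\cS$, so $V=V'$. Taking $k(j)$ large, we get $V_j\to V$.

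(3) This follows from (1), (2) and Schoen's estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}a,b]
Take $\Sigma_j\to V$, $P$ and $\rho$ from Proposition \ref{am}. Given $y\notin P$, apply \eqref{balls} with $2d=\min\{r_0,\rho,\dist(y,P)\}$. Shrink the resulting ball slightly, so that its boundary misses the countable set $\bigcup_j\Sigma_j\cap\cS$. Proposition \ref{replace} shows that $V$ is regular near $y$, with $|A|(y)\leq C/d$. By Lemma \ref{cones}, $V$ is also regular at the points of $P$. It is invariant and has mass $W>0$.
\end{proof}

\section{Completion of the proof of Theorem \ref{main}}\label{completion}

We keep the sequence $\Sigma_j\to V$ and the set $P$, and put $\Gamma=\spt V$. We write $n$ for the multiplicity of the component under consideration.

Item e follows from Lemma \ref{tangent}. By the same lemma, the points of an arc of constant isotropy at which $\Gamma$ is tangent to the arc form an open set. They also form a closed set. So if there is one, the whole arc lies in $\Gamma$. We call such an arc a \emph{mirror}, since its half-turn acts on $\Gamma$ as a reflection.

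Let $x\notin P$ lie on a mirror, and take replacements $V_j$ in a small $G$-ball $B(x,r)$. They converge smoothly to $V$, and are orthogonal to $\cS$ wherever they meet it in this ball. Hence
\begin{equation}\label{miss}
\spt V_j\cap\cS\cap B(x,r/2)=\emptyset\qquad\text{for large }j.
\end{equation}
Near $x$, the varifold $V_j$ consists of graphs over $\Gamma$ of total multiplicity $n$. None passes through $x$, and the half-turn exchanges those above $x$ with those below. So $n$ is even, which proves f.

Let $x\in\cS_0\cap\Gamma$. The elements of $G_x$ fixing the normal to $\Gamma$ form a cyclic group $\Z_m$, of index two because $G_x$ is not cyclic. By Lemma \ref{tangent}, the other $m$ elements are half-turns whose axes lie in $\Gamma$. So $G_x=\mathbb D_m$, there are $2m$ mirrors issuing from $x$, and $n$ is even by f. The group $\mathbb D_m$ preserves three planes if $m=2$, and one otherwise. This proves g.

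\subsection{Components of almost minimizing sequences}
A sequence $\Sigma_j$ of bounded area is \emph{componentwise stationary} in an open set $\Omega$ if $\delta F_j(X)\to0$ whenever $O\subset\Omega$ is open, $X$ is a $C^1$ field with compact support in $O$, and $F_j$ is a union of components of $\Sigma_j\cap O$. A partition of unity shows that this is a local property.

\begin{lemma}\label{components}
Any convergent sequence which is a.m.\ in $U$ is componentwise stationary in $U\setminus\cS$.
\end{lemma}

\begin{proof}
By Lemma \ref{limit} the limit is regular in $U\setminus\cS$. In this proof we denote the sequence by $\Sigma_j$ and write its limit locally as $n\Gamma$. Along a subsequence, $F_j\to\theta\Gamma$ in $O$ for a measurable function $0\leq\theta\leq n$. It suffices to show that $\theta$ is locally constant.

Fix $x\in\Gamma\cap O$ and put $r=\dist(\cdot,x)$. Choose $R$ so small that the balls $B_s=B(x,s)$, $s\leq R$, are $G$-balls with closures in $O$ which cut $\Gamma$ transversally in disks $D_s$. For almost every $s$, all $\Sigma_j$ are transverse to $\partial B_s$. By Theorem \ref{B} and Remark \ref{modtwo}, a replacement of $\Sigma_j$ in $B_s$ is then the disjoint union of minimal surfaces $\Delta_j'$ and $\Delta_j''$, bounded by $F_j\cap\partial B_s$ and $(\Sigma_j\setminus F_j)\cap\partial B_s$. By Proposition \ref{replace}(2), $\Delta_j'\cup\Delta_j''\to nD_s$ as varifolds in $M$. By the constancy theorem, every subsequence has a further subsequence along which $\Delta_j'\to\kappa D_s$ and $\Delta_j''\to(n-\kappa)D_s$ for a constant $\kappa$.

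Extend the outer conormal of $D_s$ to a field $\nu$ with $|\nu|\leq1$. For smooth $\varphi\geq0$, the first variation formula gives, along that subsequence,
\[
\kappa\int_{\partial D_s}\varphi=\lim\delta\Delta_j'(\varphi\nu)\leq\liminf\int_{F_j\cap\partial B_s}\varphi .
\]
The inequality extends to continuous $\varphi\geq0$, and there is a similar one for $\Delta_j''$. Let $f=f^+-f^-\in C_c(B_R\setminus\{x\})$ have integral zero over every circle $\partial D_s$. Whatever the value of $\kappa$, adding the two inequalities gives
\[
n\int_{\partial D_s}f^-\leq\liminf_{j\to\infty}\Big(\int_{F_j\cap\partial B_s}f^++\int_{(\Sigma_j\setminus F_j)\cap\partial B_s}f^-\Big).
\]
Integrate in $s$, using Fatou's lemma and the coarea formula:
\[
\int_\Gamma nf^-\,|\nabla^\Gamma r|\leq\int_\Gamma\big(\theta f^++(n-\theta)f^-\big)|\nabla^\Gamma r| .
\]
Thus $\int_0^R\int_{\partial D_s}\theta f\,ds\geq0$, and equality holds because $f$ can be replaced by $-f$. So $\theta$ is a function of $r$ alone in $D_R$. The radius $R$ is locally uniform in $x$. Near a given point of $\Gamma\cap O$, use two centers whose distance functions are coordinates on $\Gamma$. Then $\theta$ is a function of each coordinate alone, and so is constant.
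\end{proof}

\subsection{Lifting a graph}
Let $N$ be the closed $h$-neighborhood of $\Gamma$, with $h$ so small that the nearest point projection $\pi:N\to\Gamma$ is an interval bundle and $P\cap N\subset\Gamma$. The area of $\Sigma_j$ outside any neighborhood of $\Gamma$ tends to $0$. By the coarea formula, Fatou's lemma and Sard's theorem, we can choose $h$ and a subsequence so that $\Sigma_j$ is transverse to $\partial N$ and the length of
\[
c_j=\pi(\Sigma_j\cap\partial N)
\]
tends to $0$. An element of $G$ fixing a point of $N\setminus\Gamma$ fixes the whole fiber through it. So $\cS\cap N$ consists of the mirrors and finitely many fibers.

Lift to $\Gamma$ a fine triangulation of the orbifold $\Gamma/G$, so that the base points of these fibers and the points of $P\cap\Gamma$ are vertices, and the mirrors are covered by edges. Let $\cG$ be the dual graph, drawn equivariantly with broken geodesics of $\Gamma$. It misses $P$, and its faces are closed disks. Each edge either misses $\cS$ and has trivial stabilizer, or crosses one mirror and is reversed by its half-turn.

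The \emph{wall} over an arc $e\subset\Gamma$ is the rectangle $\pi^{-1}(e)$. We say that $e$ \emph{lifts} to $\Sigma_j$ if $e$ misses $c_j$, and $\Sigma_j$ meets the wall transversally in some circles and exactly $n$ arcs, each joining the two end fibers. Transversality here includes the fibers over the ends and corners of $e$. A property holds for \emph{most} values of a parameter if the measure of the exceptional set tends to $0$ as $j\to\infty$. For example, most geodesic segments $xy$ in a convex disk miss $c_j$, because the pairs $(x,y)$ whose segment meets a connected curve of length $\ell$ have measure $O(\ell)$.

We now improve the sequence. Take an invariant family of small, well separated $G$-balls in the interior of $N$, centered at the vertices of $\cG$ and at the points of $\cG\cap\cS$. Choose their radii so that all $\Sigma_j$ are transverse to the boundary spheres and miss the endpoints of the axes. In each orbit of balls in turn, change $\Sigma_j$ to $\Sigma_j^{k(j)}$. By \eqref{inherit} and Proposition \ref{replace}(2), the new sequence converges to $V$ and is a.m.\ near each point of $M\setminus P$. The curves $c_j$ are unchanged. The new surfaces are equivariantly isotopic to the old ones, so it suffices to prove item c for them. We still call them $\Sigma_j$.

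\begin{lemma}\label{improve}
If the $k(j)$ are large enough, then:
\begin{enumerate}
\item $\Sigma_j$ is componentwise stationary near $\pi^{-1}(\cG)$.
\item Each vertex $v$ of $\cG$ has a convex neighborhood $D_v\subset\Gamma$ such that the segment $xy$ lifts for most $(x,y)\in D_v\times D_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Away from $\cS$ this is Lemma \ref{components}. Let $B(x,r)$ be the ball at a point $x\in\cG\cap\cS$. For fixed large $j$, the sequence $(\Sigma_j^k)_k$ is componentwise stationary in $B(x,r/2)$: off the axis by \eqref{inherit} and Lemma \ref{components}, and near the axis because its area there tends to $0$, by \eqref{miss}. List the pairs $(O_i,X_i)$, where $O_i$ runs through a countable base of $B(x,r/2)$ and $X_i$ through a countable $C^1$-dense set of fields with compact support in $O_i$. It suffices to take $k(j)$ so large that $|\delta F(X_i)|\leq1/j$ for all $i\leq j$ and all unions $F$ of components of $\Sigma_j^{k(j)}\cap O_i$.

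(2) Let $B$ be the ball at $v$. Choose $D_v$ and $h'$ so that the part $Q$ of $\pi^{-1}(D_v)$ within distance $h'$ of $\Gamma$ has closure in $B$. By Theorem \ref{B} and Proposition \ref{replace}(3), for large $j$ the replacement $V_j$ consists in $Q$ of $n$ disjoint graphs of multiplicity one. Separate them by $n-1$ intermediate graphs, which divide $Q$ into $n$ slabs.

Fix $j$ and let $k\to\infty$. By Remark \ref{modtwo}, the two sides of $\Sigma_j^k$ in $B$ converge in $L^1$ to those of $V_j$. So for $x$ outside a set of measure $o(1)$, the fiber over $x$ meets $\Sigma_j^k$ in every slab. By the area formula and varifold convergence, the average number of points of $\Sigma_j^k\cap Q$ on a fiber tends to $n$. So outside a set of measure $o(1)$ there is exactly one point in each slab. By the coarea formula we may also shift the intermediate graphs so that they meet $\Sigma_j^k$ in curves of length $o(1)$. Take $k(j)$ so large that these errors are less than $1/j$.

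Now let $j\to\infty$. The area of $\Sigma_j$ in $\pi^{-1}(D_v)\setminus Q$ tends to $0$, so most fibers contain no further points of $\Sigma_j$. Most segments $xy$ miss both $c_j$ and the projections of the short curves above, and by Sard's theorem almost all have a transverse wall. In such a wall, an arc of $\Sigma_j$ cannot cross an intermediate graph or reach $\partial N$. So the arc which starts at the $i$th point over $x$ ends at the $i$th point over $y$.
\end{proof}

\begin{proposition}\label{lifting}
For large $j$, a small equivariant isotopy moves $\cG$ to a graph $\cG_j$ all of whose edges lift to $\Sigma_j$.
\end{proposition}

\begin{proof}
For each edge $e$ of $\cG$, with ends $v$ and $w$, choose $n^3(4g+2)+1$ broken geodesics $e_l$ from $v$ to $w$, close to $e$. Do this equivariantly, so that all these paths are disjoint except at their ends, and so that each $e_l$ is symmetric if $e$ crosses a mirror. We may assume that the first corner $x_l$ of $e_l$ lies in $D_v$, and the last corner $y_l$ in $D_w$. Choose disjoint thin open disks $T_l$ about the subarcs from $x_l$ to $y_l$, with $\overline{T_l}$ disjoint from all the other paths. By Lemma \ref{improve}(1), we may assume that $\Sigma_j$ is componentwise stationary in the interior $O_l$ of $\pi^{-1}(T_l)$.

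For each $j$, move the vertices and corners equivariantly within fixed disks, which are so small that these properties persist. By Lemma \ref{improve}(2) and the theorems of Fubini and Sard, most positions satisfy:
\begin{enumerate}[label=(\roman*)]
\item each $e_l$ misses $c_j$ and has a transverse wall, and the segments $vx_l$ and $y_lw$ lift;
\item $x_lx$ lifts for most $x\in D_v$, and $y_ly$ lifts for most $y\in D_w$.
\end{enumerate}
A segment crossing a mirror moves only through geodesics perpendicular to the mirror. These foliate a neighborhood of the segment, which is enough for (i). Fix such positions for each large $j$.

\emph{We claim that for large $j$, each component of $\Sigma_j\cap O_l$ has as many points over $x_l$ as over $y_l$.} Suppose that along a subsequence, components $F_j$ have $a$ points over $x_l$ and $b$ points over $y_l$. By the constancy theorem we may assume that $F_j\to\theta T_l$ with $\theta$ constant. Fix a convex disk in $T_l\cap D_v$ containing all the positions of $x_l$. By (ii), over most points of this disk $F_j$ has $a$ points and $\Sigma_j\setminus F_j$ has $n-a$. The area formula gives $\theta\geq a$ and $n-\theta\geq n-a$. So $\theta=a$, and in the same way $\theta=b$. This proves the claim.

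Suppose that for every $l$ some component of $\Sigma_j\cap O_l$ has two points over $x_l$. By the claim it also has a point over $y_l$. Join these three points within the component, and continue from them along the lifts of $x_lv$ and $y_lw$. We obtain a tripod in $\Sigma_j$ with two feet over $v$ and one over $w$. Apart from their feet the tripods are disjoint, since they lie over the disjoint sets $T_l\cup(e_l\setminus\{v,w\})$. There are at most $n^3$ triples of feet, so $m=4g+3$ of the tripods have the same feet. They form a copy of $K_{3,m}$ in $\Sigma_j$. But Euler's formula, for a simple bipartite graph with $m+3$ vertices and $3m$ edges in a surface of genus at most $g$, gives
\[
3m\leq2(m+3)-4+4g,
\]
that is, $m\leq4g+2$. This is a contradiction.

So for some $l$, each component of $\Sigma_j\cap O_l$ has at most one point over $x_l$, and by the claim at most one over $y_l$. No arc in the wall between $x_l$ and $y_l$ can then have both ends on the same fiber. Hence $e_l$ lifts. Choose one such path for each orbit of edges, and let $\cG_j$ be the union of their translates.
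\end{proof}

\subsection{Genus bounds: proof of Theorem \ref{main}c,d}
Fix a large $j$. The walls over $\cG_j$ cut $N$ into prisms. Each prism is a ball bounded by some walls and by two disks in $\partial N$, its \emph{lids}. We round corners equivariantly without further comment.

Each wall or lid is a disk which meets $\cS$ in at most one point, its center, and does so transversally. Its stabilizer is trivial or rotates it about that center. The center is not on $\Sigma_j$, for otherwise $\Sigma_j$ would be tangent to the disk by Lemma \ref{tangent}. An innermost circle of $\Sigma_j$ in a wall or lid bounds a disk whose distinct translates are disjoint. An equivariant neck-pinch along this disk removes the circle and its translates. Repeat this until no circles are left, and discard the components outside $N$.

By Proposition \ref{lifting}, the surface now meets the boundary of each prism $Q$ in $n$ parallel curves which separate the two lids. Each curve bounds two disks in $\partial Q$. Select the upper disk for the top $\lfloor n/2\rfloor$ curves, and the lower disk for the others. If an element of $G$ preserves $Q$ and exchanges its lids, then $Q$ meets a mirror, and $n$ is even by item f. So the selection can be made equivariantly. A mirror meets $\partial Q$ only at centers of walls, and by symmetry these lie between the two middle curves. Hence a selected disk meets $\cS$ at most in the center of its lid.

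Push $\partial Q$ slightly into $Q$, equivariantly, and perform neck-pinches along the copies of the selected disks, innermost first. What is left inside the pushed-in sphere is a closed surface, which we discard. The remaining surface meets each prism in $n$ disjoint disks spanning the $n$ curves.

A system of disjoint disks in a ball is determined up to isotopy by its boundary. So we can straighten first the arcs in the walls and then the disks in the prisms, until the surface meets every fiber of $N$ transversally in $n$ points. If $\Gamma_i$ is orientable, then $N$ is a product over it, and we have $n_i$ parallel copies of $\Gamma_i$. If not, then $N$ is twisted over it. We then have $\lfloor n_i/2\rfloor$ parallel copies of the double cover, together with a copy of $\Gamma_i$ when $n_i$ is odd. Neck-pinches preserve orientability, so in this case $n_i$ is even. This proves c.

Neither a neck-pinch nor the removal of a component increases the sum of the genera of the components. The orientable double cover of a non-orientable $\Gamma_i$ has genus $g(\Gamma_i)-1$. So d follows from c, and Theorem \ref{main} is proved. \qed

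\end{document}
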